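# Determinant Representation and Exact Decay Rate for the Time Dependent Correlation Functions in XY Chains with Arbitrary Couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** The XY chain is considered with arbitrary bounded, site dependent couplings and magnetic fields. Its time dependent transverse correlation functions are represented by finite determinants for a finite chain, and by Fredholm determinants in the thermodynamic limit. From this representation the exponential rate of decay in time is found at every positive temperature, with matching upper and lower bounds. The rate is an integral over the transmission probabilities of the quasiparticles, and it is always smaller than $\pi T/2$. No regularity of the one-particle spectrum is assumed. Impurity, periodic and quasiperiodic chains are treated as examples.

## 1. Introduction

Lieb, Schultz and Mattis [1] reduced the XY chain to free fermions. The transverse spins are nonlocal in these fermions, so their dynamics remained a hard problem. McCoy, Perk and Shrock [2] wrote the autocorrelation function of the critical Ising chain as a Fredholm determinant. Colomo, Izergin, Korepin and Tognetti [3] obtained a determinant representation for the uniform XX0 chain, as a first step towards its asymptotics at positive temperature.

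The Riemann–Hilbert method then gave the exponential decay for the XX0 chain [4, 5] and for the critical Ising chain [6]. Later work supplied the space-like amplitude for the former [7] and the power correction for the latter [8]. The impenetrable Bose gas has recently been analysed in similar detail [9].

These results concern uniform systems, where the kernel is an explicit analytic function of the quasimomentum. For other uniform XY chains there are exact representations [10], numerical results [11] and a hydrodynamic theory [12]. That theory identifies the exponent with the Levitov–Lesovik formula [13] at counting field $\pi$, a value at which the logarithm in the formula can be singular. The Levitov–Lesovik formula for charge transfer has been derived for particular scatterers, for instance in [14]. Spin correlations near a boundary or an impurity have been studied numerically [15]. I know of no earlier theorem giving the thermal decay rate of a general nonuniform chain.

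In this paper the representation of [3] is extended to all XY chains with bounded coefficients, and the decay rate is determined for all of them. Only the exponent at fixed distance is obtained. The prefactors known for special uniform chains are not addressed.

Several tools are borrowed. These are the doubling of Majorana fermions [16], the fermionic trace formula [17], the estimate of a determinant by truncated singular values (used for static correlations in [18]), and asymptotic projections [19]. Relations (5.5) and (6.3) are forms of the quadratic identities of Perk and his collaborators [20]. The main new step is the lower bound of Sections 5 and 6, which does not use steepest descent.

The Hamiltonian is
$$
H=-\sum_m\left[J^x_m\sigma_x^{(m)}\sigma_x^{(m+1)}+J^y_m\sigma_y^{(m)}\sigma_y^{(m+1)}+h_m\sigma_z^{(m)}\right],\tag{1.1}
$$
where $J^x_m,J^y_m,h_m$ ($m\in\mathbb Z$) are bounded real sequences. Zero values are allowed. The model of [3] has $J^x_m=J^y_m=1$ and $h_m=h$. The brackets $\langle\cdot\rangle$ denote the Gibbs average at temperature $0<T<\infty$ on the open chain $-N\le m\le N$, or its limit as $N\to\infty$. As usual, $O(t)=e^{itH}Oe^{-itH}$.

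The one-particle space is $\mathcal H=\ell^2(\mathbb Z\times\{x,y\})$. The one-particle Hamiltonian $L$ is the Hermitian antisymmetric matrix whose nonzero entries are
$$
L_{mx,my}=2ih_m,\qquad L_{my,(m+1)x}=2iJ^x_m,\qquad L_{mx,(m+1)y}=-2iJ^y_m\tag{1.2}
$$
and those required by antisymmetry. The Fermi weight is
$$
\vartheta(\varepsilon)=\frac1{1+e^{\varepsilon/T}},\qquad F=\vartheta(L).
$$

Let $R$ be multiplication by $-1$ on the sites $m<0$ and by $+1$ on the sites $m\ge0$. Let $E:\mathbb C^4\to\mathcal H$ be the embedding of the sites $-1,0$. Then
$$
j=i[L,R]=E\kappa E^*\tag{1.3}
$$
with a Hermitian $4\times4$ matrix $\kappa$. For almost every real $\varepsilon$ define the spectral density and the *transmission matrix*
$$
\rho(\varepsilon)=\frac1\pi\operatorname{Im}\left[E^*(L-\varepsilon-i0)^{-1}E\right],\qquad \Theta(\varepsilon)=\left(\pi\rho^{1/2}\kappa\rho^{1/2}\right)^2.\tag{1.4}
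$$
It will be shown that $0\le\Theta\le1$, and that the eigenvalues of $\Theta$ do not depend on the choice of origin. Put
$$
\Gamma=-\frac1{8\pi}\int_{\mathbb R}\ln\det\left[1-\frac{\Theta(\varepsilon)}{\cosh^2(\varepsilon/2T)}\right]d\varepsilon.\tag{1.5}
$$
A local observable is called *odd* if it changes sign when all $\sigma_x^{(m)}$ and $\sigma_y^{(m)}$ change sign.

**Theorem.** *For every chain (1.1) and every $0<T<\infty$ the following hold.*

*(i) For all odd local observables $O,O'$,*
$$
\limsup_{t\to\infty}\frac1t\ln|\langle O(t)O'\rangle|\le-\Gamma .
$$

*(ii) Let $m,n$ range over any three consecutive sites and let $a,b\in\{x,y\}$. Then*
$$
\limsup_{t\to\infty}\frac1t\ln\max_{m,n,a,b}\left|\langle\sigma_a^{(m)}(t)\sigma_b^{(n)}\rangle\right|=-\Gamma .
$$

Thus $\Gamma$ is the exact exponent of the slowest transverse relaxation at any place in the chain. It is not asserted that each component separately attains it, or that the upper limit is a limit.

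Sections 2 and 3 give the representation. Part (i) is proved in Section 4, and part (ii) in Sections 5 and 6. Section 7 evaluates $\Gamma$ for particular chains. Constants $C$ do not depend on $t$, and $\|\cdot\|_1$, $\|\cdot\|_2$ are the trace and Hilbert–Schmidt norms.

## 2. Mean Values on the Finite Chain

Introduce the strings and Majorana operators
$$
P_n=\prod_{m<n}\sigma_z^{(m)},\qquad\gamma_{na}=P_n\sigma_a^{(n)}\quad(a=x,y).
$$
Then $H=\frac14\sum L_{\alpha\beta}\gamma_\alpha\gamma_\beta$, with $L$ restricted to the finite chain.

Let $S_n=\{(m,a):m<n\}$. Call a set $S$ of indices *admissible* if it differs from $S_0$ in finitely many elements. Let $R_S$ be multiplication by $-1$ on $S$ and by $+1$ elsewhere, so that $R=R_{S_0}$. Let $O_S$ be the tensor product of Pauli matrices which equals $\prod_{\alpha\in S}\gamma_\alpha$ up to a phase. Here only the indices present in the chain are used.

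The set $S_n$ gives $P_n$, and $S_n\cup\{(n,a)\}$ gives $\sigma_a^{(n)}$. Every odd local observable is a finite linear combination of the $O_S$. For one-particle operators we write $R_S(t)=e^{itL}R_Se^{-itL}$, and similarly $j(t)$.

Take a second family $\tilde\gamma_\alpha$ of Majorana operators, anticommuting with the first, and put $c_\alpha=(\gamma_\alpha+i\tilde\gamma_\alpha)/2$. Antisymmetry of $L$ gives
$$
H+\tilde H=\sum L_{\alpha\beta}c_\alpha^\dagger c_\beta .
$$
Let $\Lambda(U)$ be the operator which acts as $U$ on each fermion. Since $\Lambda$ is multiplicative and $\operatorname{Tr}\Lambda(U)=\det(1+U)$, the Gibbs average in the doubled system is
$$
\langle\Lambda(U)\rangle=\det(1-F+FU).\tag{2.1}
$$

We have $\Lambda(R_S)=\prod_{\alpha\in S}(-i\gamma_\alpha\tilde\gamma_\alpha)$. This equals $\pm O_S\tilde O_S$ for an even number of factors and $\pm iO_S\tilde O_S$ for an odd number. The trace of a nontrivial Majorana monomial is zero, so the Gibbs average factorizes between the two families. Therefore
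$$
\langle O_S(t)O_{S'}\rangle^2=\pm\det\left[1-F+FR_S(t)R_{S'}\right].\tag{2.2}
$$
Both sides vanish if $S$ and $S'$ differ in an odd number of elements.

For $S=S_n\cup\{(n,a)\}$ write $R_S=R_{na}$. Each complete site contributes $-\sigma_z\tilde\sigma_z$, so $\Lambda(R_{na})=-i(-1)^{n+N}\sigma_a^{(n)}\tilde\sigma_a^{(n)}$. Hence
$$
\langle\sigma_a^{(m)}(t)\sigma_b^{(n)}\rangle^2=(-1)^{m-n}\det\left[1+F\big(R_{ma}(t)R_{nb}-1\big)\right].\tag{2.3}
$$

In the isotropic case $J^x_m=J^y_m=J_m$ no doubling is needed. Put $\sigma_\pm=(\sigma_x\pm i\sigma_y)/2$ and $c_n=P_n\sigma_+^{(n)}$. Up to a constant, $H=\sum\mathsf J_{mn}c_m^\dagger c_n$, where $\mathsf J$ is the Jacobi matrix
$$
\mathsf J_{mm}=2h_m,\qquad\mathsf J_{m,m+1}=\mathsf J_{m+1,m}=-2J_m .
$$
Let $e_n$ be the site vectors, and let $\mathsf R_n$ be $-1$ on the sites $m<n$ and $+1$ elsewhere, so that $P_n=\Lambda(\mathsf R_n)$. The identity $\Lambda(U+\xi e_n^*)-\Lambda(U)=c^\dagger(\xi)\Lambda(U)c_n$ and (2.1) give
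$$
\langle\sigma_-^{(m)}(t)\sigma_+^{(n)}\rangle=\det(1+\mathsf V+\mathsf Q)-\det(1+\mathsf V),\tag{2.4}
$$
$$
\mathsf V=\vartheta(\mathsf J)\left(e^{it\mathsf J}\mathsf R_me^{-it\mathsf J}\mathsf R_n-1\right),\qquad\mathsf Q=\vartheta(\mathsf J)e^{it\mathsf J}e_me_n^* .
$$
This extends the representation of [3] to nonuniform XX0 chains.

## 3. Correlation Functions in the Thermodynamic Limit

The operator $R_SR_{S'}-1$ has finite rank, and
$$
R_S(t)-R_S=\int_0^te^{isL}\,i[L,R_S]\,e^{-isL}\,ds.\tag{3.1}
$$
The commutator has finite rank and is independent of $N$ for large $N$. The truncations of $L$, extended by zero, are uniformly bounded and converge strongly. Hence $F(R_S(t)R_{S'}-1)$ converges in trace norm, locally uniformly in $t\in\mathbb C$. The determinants therefore converge to Fredholm determinants.

By (2.2) the entire functions $\langle O_S(t)O_{S'}\rangle$ are locally bounded, uniformly in $N$. For large $N$, each Taylor coefficient at $t=0$ is the average of a fixed polynomial in finitely many $\gamma_\alpha$. It converges by Wick's theorem. By Vitali's theorem the functions themselves converge to entire functions.

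Thus **(2.2)–(2.4) hold for the infinite chain and for all complex $t$**. From now on the chain is infinite.

Three standard properties pass to the limit. First, $|\langle O_S(t)O_{S'}\rangle|\le1$ in the strip $-1/T\le\operatorname{Im}t\le0$. Second, for real $t$ the KMS condition gives
$$
\langle O_S(t-i/T)O_{S'}\rangle=\overline{\langle O_S(t)O_{S'}\rangle}.\tag{3.2}
$$
Third, $\langle P_m(t)P_n\rangle=\langle P_n(t)P_m\rangle$, because $H$ and $P_n$ are real symmetric matrices.

On the middle line of the strip the representation has a self-adjoint form. For real $t$ put
$$
u=(1-F)^{1/2},\qquad v=F^{1/2},\qquad A_{SS'}=uR_{S'}u+vR_S(t)v .
$$
Since $e^{L/2T}=uv^{-1}$, the operator in (2.2) at time $t-i/2T$ equals $uA_{SS'}u^{-1}R_{S'}$. It is similar to $(A_{SS'}R_{S'})U$, where $U=R_{S'}u^{-1}R_{S'}u$.

By (3.1) and the Fourier integral, $[\phi(L),R_S]$ is trace class for every smooth $\phi$. So $U-1$ is trace class. Also $R_{S'}UR_{S'}=U^{-1}$, whence $\det U=\pm1$. As $\det(R_{S'}R)=\pm1$, we obtain
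$$
\left|\langle O_S(t-i/2T)O_{S'}\rangle\right|^2=|\det(A_{SS'}R)|.\tag{3.3}
$$

## 4. Singular Values and the Upper Bound

For $t>0$ put
$$
\Delta=R(t)-R=\int_0^tj(s)\,ds .
$$
Then $\|\Delta\|\le2$, $\|\Delta\|_1\le Ct$ and $\|\Delta\|_2^2\le Ct$.

Let $\Pi_I$ be the spectral projection of $L$ for an interval $I$ with midpoint $\varepsilon_0$. The operator $\Pi_Ij\Pi_I=i\Pi_I[L-\varepsilon_0,R]\Pi_I$ has norm at most $|I|$ and rank at most $4$. Hence
$$
\|\Pi_I\Delta\Pi_I\|_1\le4t|I|.\tag{4.1}
$$

We write $Z\simeq Z'$ if $\|Z-Z'\|_1$ is bounded uniformly in $t$. For smooth $\phi$, the operator $\phi(L)$ commutes with $R$ and $R(t)$ in this sense.

Let $\mathcal H_0$ be the smallest closed $L$-invariant subspace containing the range of $E$. By (1.3) it is also invariant under $R$. The operator $\Delta$ vanishes on its orthogonal complement.

**Lemma 1.** *One has $0\le\Theta\le1$ almost everywhere. For smooth $\phi$ and integer $k\ge1$,*
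$$
\lim_{t\to\infty}\frac1t\operatorname{tr}\left[\phi(L)\Delta^{2k}\right]=\frac1{2\pi}\int\phi(\varepsilon)\operatorname{tr}\,(4\Theta(\varepsilon))^k\,d\varepsilon.\tag{4.2}
$$

*Proof.* We work in $\mathcal H_0$. Let $\Pi_{ac}$ and $\Pi_s$ be the projections on its absolutely continuous and singular parts.

*The singular part.* Fix $\eta>0$. Choose a compact set $\Sigma$ of Lebesgue measure zero such that $\Pi'=\Pi_s1_{\mathbb R\setminus\Sigma}(L)$ satisfies $\|\Pi'E\|_2\le\eta$. Then
$$
\operatorname{tr}(\Pi'\Delta^2)\le2t\|\Pi'j\|_1\le C\eta t .
$$
Cover $\Sigma$ by finitely many disjoint open intervals $I_l$ of total length at most $\eta$. Take smooth functions $0\le\phi_l\le1$ supported in $I_l$ and equal to $1$ on $\Sigma\cap I_l$. By (4.1),
$$
\operatorname{tr}\left[\phi_l(L)^2\Delta^2\right]=\operatorname{tr}\left[\phi_l(L)\Delta\phi_l(L)\Delta\right]+O(1)\le8t|I_l|+O(1).
$$
Now $\Pi_s\le\Pi'+\sum_l\phi_l(L)^2$, and $\eta$ is arbitrary. Hence $\|\Delta\Pi_s\|_2^2=o(t)$.

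It follows that $\Delta_{ac}=\Pi_{ac}\Delta\Pi_{ac}$ satisfies $\|\Delta-\Delta_{ac}\|_2=o(\sqrt t)$. Therefore $\|\Delta^{2k}-\Delta_{ac}^{2k}\|_1=o(t)$.

*The absolutely continuous part.* We have $R(t)=R\,e^{itRLR}e^{-itL}$, and $RLR-L$ has finite rank. By the Kato–Rosenblum theorem on the existence of wave operators [21], the strong limits
$$
R_\pm=\lim_{t\to\pm\infty}\Pi_{ac}R(t)\Pi_{ac}
$$
exist. Put $\mathcal J=R_+-R_-$, so that $\|\mathcal J\|\le2$. Writing the last factor $\Delta_{ac}$ as an integral gives
$$
\frac1t\operatorname{tr}\left[\phi(L)\Delta_{ac}^{2k}\right]=\int_0^1\operatorname{tr}\Big[\phi(L)\big\{\Pi_{ac}\big(R(t-ts)-R(-ts)\big)\Pi_{ac}\big\}^{2k-1}j\Big]ds .
$$
By dominated convergence this tends to $\operatorname{tr}[\phi(L)\mathcal J^{2k-1}j]$.

The spectral theorem identifies the range of $\Pi_{ac}$ with the functions $\xi\in L^2(\mathbb R;\mathbb C^4)$ such that $\xi(\varepsilon)\in\operatorname{Ran}\rho(\varepsilon)$. In this representation
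$$
E^*e^{-isL}\xi=\int e^{-is\varepsilon}\rho^{1/2}\xi\,d\varepsilon .
$$
Suppose that $\rho$ is bounded on the set where $\xi\neq0$. Such $\xi$ are dense, and for them Plancherel's theorem gives
$$
(\xi,\mathcal J\xi)=\int_{\mathbb R}(\xi,j(s)\xi)\,ds=2\pi\int(\xi,\rho^{1/2}\kappa\rho^{1/2}\xi)\,d\varepsilon .
$$
So $\mathcal J$ is multiplication by $\mathcal J(\varepsilon)=2\pi\rho^{1/2}\kappa\rho^{1/2}$. In particular $\Theta=\mathcal J(\varepsilon)^2/4$ lies between $0$ and $1$. Finally,
$$
\operatorname{tr}[\phi(L)\mathcal J^{2k-1}j]=\int\phi\,\operatorname{tr}\left[\mathcal J(\varepsilon)^{2k-1}\rho^{1/2}\kappa\rho^{1/2}\right]d\varepsilon,
$$
which is the right side of (4.2). ∎

Moving the origin changes $\Delta$ by an operator of bounded trace norm. By (4.2) it does not change the eigenvalues of $\Theta$, and so it does not change $\Gamma$.

**Lemma 2.** *Let $Z\simeq(1-F)R+FR(t)$, and let $s_k$ be the singular values of $Z$ different from $1$. For $0<\delta<1$ the limit*
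$$
I_\delta=\lim_{t\to\infty}\frac1t\sum_k\ln\max(s_k,\delta)
$$
*exists, and $I_\delta$ decreases to $-2\Gamma$ as $\delta\to0$.*

*Proof.* Put $K=1-Z^*Z$. Since $\Delta^2=2-RR(t)-R(t)R$, we have $K\simeq F(1-F)\Delta^2$. Hence $\|K\|_1\le C(1+t)$ and $K^k\simeq[F(1-F)]^k\Delta^{2k}$.

We use $4\vartheta(1-\vartheta)=\cosh^{-2}(\varepsilon/2T)$. For $f(\lambda)=\lambda f_1(\lambda)$ with $f_1$ a polynomial, Lemma 1 gives
$$
\lim_{t\to\infty}\frac1t\operatorname{tr}f(K)=\frac1{2\pi}\int\operatorname{tr}f\!\left(\frac{\Theta}{\cosh^2(\varepsilon/2T)}\right)d\varepsilon .
$$
The spectra of $K$ stay in a fixed compact interval, and $\Theta$ has compact support. The bound on $\|K\|_1$ and the Weierstrass theorem extend the formula to continuous $f_1$.

Take $f(\lambda)=\frac12\ln\max(1-\lambda,\delta^2)$. The limit $\delta\to0$ follows by monotone convergence. ∎

Apply Lemma 2 to $Z=(1-F)R_{S'}+FR_S(t)$. By (2.2),
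$$
2\ln|\langle O_S(t)O_{S'}\rangle|=\ln|\det(ZR_{S'})|=\sum_k\ln s_k\le tI_\delta+o(t).
$$
Letting $\delta\to0$ proves part (i) of the theorem.

## 5. Small Singular Values

Lemma 2 gives no lower bound, because a single singular value could be exponentially small or zero. We remove this possibility by a perturbation of rank at most four. Put
$$
A=uRu+vR(t)v,\qquad X=uE,\qquad Y=ve^{itL}E .
$$
Let $B=(B_1,\dots,B_4)$ consist of the two columns of $X$ belonging to site $0$, followed by the two columns of $Y$ belonging to site $0$. Define
$$
\hat A=A+iBB^* .
$$

**Lemma 3.** *There are $C,r_0>0$ such that, for all $t>0$ and $0<r\le r_0$, the number $n(r)$ of singular values of $\hat A$ in $[0,r]$ is at most $Ctr^{1/4}$.*

*Proof.* Let $\chi$ be a unit vector with $\|\hat A\chi\|\le r\le1$. The imaginary part of $(\chi,\hat A\chi)$ gives $\|B^*\chi\|^2\le r$. Consequently $\|A\chi\|\le C\sqrt r$.

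Put $\psi=vRu\chi-uR(t)v\chi$. From $u^2+v^2=1$ we get
$$
Ru\chi=uA\chi+v\psi,\qquad R(t)v\chi=vA\chi-u\psi,\qquad\|\psi\|^2+\|A\chi\|^2=1.\tag{5.1}
$$
Introduce
$$
V=RLR-L,\qquad W=L(u^2-v^2)=L\tanh(L/2T).
$$
Evaluate the quadratic form of $L$ on the first vector in (5.1), and subtract its value on the second. This gives the energy balance
$$
\begin{aligned}
(\chi,W\chi)+(\psi,W\psi)={}&(e^{-itL}v\chi,Ve^{-itL}v\chi)-(u\chi,Vu\chi)\\
&+(A\chi,WA\chi)+4\operatorname{Re}(A\chi,uvL\psi).
\end{aligned}\tag{5.2}
$$

The only matrix elements of $V$ connect site $0$ with site $-1$. The components of $u\chi$ and $e^{-itL}v\chi$ at site $0$ are the entries of $B^*\chi$. So the right side of (5.2) is at most $C\sqrt r$. Since $L$ is bounded and $T<\infty$, we have $W\ge cL^2$ with $c>0$. Thus
$$
\|L\chi\|+\|L\psi\|\le Cr^{1/4}.
$$

As functions of the energy, $u$ and $v$ differ from $2^{-1/2}$ by at most $C|\varepsilon|$. Hence (5.1) gives $R\chi=\psi+O(r^{1/4})$ and $R(t)\chi=-\psi+O(r^{1/4})$. Altogether there is a constant $C_1$ such that, with $\eta=C_1r^{1/4}$,
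$$
\|L\chi\|\le\eta,\qquad\|L\psi\|\le\eta,\qquad\|\Delta\chi+2\psi\|\le\eta,\qquad\|\psi\|\ge1-\eta .
$$

Let $\Pi=\Pi_{[-8\eta,8\eta]}$. Then $(1-\Pi)\chi$ and $(1-\Pi)\psi$ have norm at most $1/8$. For $\eta\le1/6$ it follows that
$$
\|\Pi\Delta\Pi\chi\|\ge2\left(1-\eta-\tfrac18\right)-\eta-\tfrac14\ge1 .
$$
This holds for all unit vectors of a subspace of dimension $n(r)$. By the min-max principle and (4.1),
$$
n(r)\le\|\Pi\Delta\Pi\|_1\le64\,\eta t .\qquad∎
$$

In particular $\hat A$ is invertible. For $\delta\le r_0$ its singular values satisfy
$$
\sum_{s_k<\delta}\ln\frac\delta{s_k}=\int_0^\delta n(r)\frac{dr}r\le Ct\delta^{1/4}.
$$
Lemma 2 applies to $Z=\hat A$. Letting first $t\to\infty$ and then $\delta\to0$, we obtain
$$
\lim_{t\to\infty}\frac1t\ln|\det(\hat AR)|=-2\Gamma.\tag{5.3}
$$

We now express this in terms of correlation functions on the middle line. Define
$$
D_{mn}(t)=\langle P_m(t-i/2T)P_n\rangle,\qquad g(t)=\max_{\substack{m,n\in\{-1,0,1\}\\a,b\in\{x,y\}}}\left|\langle\sigma_a^{(m)}(t-i/2T)\sigma_b^{(n)}\rangle\right| .
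$$

**Lemma 4.** *As $t\to\infty$, one has $\max(|D_{00}|,|D_{11}|,g)\ge e^{-\Gamma t-o(t)}$.*

*Proof.* The function $\det[(A+\sum_kz_kB_kB_k^*)R]$ is affine in each of $z_1,\dots,z_4$. Its value at $z_1=\dots=z_4=i$ is therefore a fixed linear combination of its values on $\{0,-2\}^4$.

At these points the operator in parentheses is $A_{SS'}$, where $S$ and $S'$ are obtained from $S_0$ by adding indices of site $0$. The corresponding observables are $P_0,\sigma_x^{(0)},\sigma_y^{(0)},P_1$. Correlations between a string and a transverse spin vanish by parity. So (3.3) gives
$$
|\det(\hat AR)|\le C\max(|D_{00}|,|D_{01}|,|D_{10}|,|D_{11}|,g)^2.\tag{5.4}
$$

It remains to bound $D_{01}=D_{10}$. Where $D_{00}\ne0$, the operator $A$ is invertible. The principal minors of the Hermitian $4\times4$ matrix $M=1-2B^*A^{-1}B$ are then the ratios $\det(A_{SS'}R)/\det(AR)$. Its diagonal vanishes by parity, and (3.3) gives
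$$
|M_{12}M_{34}|=\frac{|D_{01}|^2}{|D_{00}|^2}=:p,\qquad|\det M|=\frac{|D_{11}|^2}{|D_{00}|^2}.
$$
In the same way, the entries of the off-diagonal $2\times2$ blocks have modulus at most $\nu=g/|D_{00}|$.

Expanding $\det M$ over the nine permutations without fixed points yields $p^2\le|\det M|+4p\nu^2+4\nu^4$. Hence $p\le|\det M|^{1/2}+5\nu^2$, that is,
$$
|D_{01}|^2\le|D_{00}D_{11}|+5g^2.\tag{5.5}
$$
The function $D_{00}$ is entire and not identically zero, so (5.5) holds for all real $t$ by continuity. The lemma follows from (5.3)–(5.5). ∎

## 6. Differential Equations and the Lower Bound

Lemma 4 still allows the local spins to decay faster than the nonlocal strings. We now exclude this.

Take the three sites to be $-1,0,1$, and suppose that (ii) fails. By (i), all the functions in (ii) are then $O(e^{-\Gamma_2t})$ for some $\Gamma_2>\Gamma$. By (3.2), their products with $e^{\Gamma_2t}$ are bounded on both edges of the strip $-1/T\le\operatorname{Im}t\le0$. These products grow at most exponentially inside the strip, so the Phragmén–Lindelöf theorem gives
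$$
g(t)\le Ce^{-\Gamma_2t}.\tag{6.1}
$$

Fix $\Gamma_1$ with $\Gamma<\Gamma_1<\Gamma_2$, and put $\mu=\Gamma_2-\Gamma_1$. By Lemma 4, one of $e^{\Gamma_1t}|D_{00}|$ and $e^{\Gamma_1t}|D_{11}|$ is unbounded as $t\to\infty$. We treat the first case, using (6.1) only for the sites $-1,0$. The second case is the same with the origin moved by one site, and it uses the sites $0,1$. Write $D=D_{00}$.

**The equations.** Where $D\neq0$, define
$$
\Phi=A^{-1}X,\qquad\Psi=e^{-itL}A^{-1}Y,\qquad q=Y^*A^{-1}X .
$$
Let $\alpha,\beta$ be indices on the sites $-1,0$, and start from $S=S'=S_0$. Changing the membership of $\beta$ in $S'$ adds $\pm2X_\beta X_\beta^*$ to $A$. Changing that of $\alpha$ in $S$ adds $\pm2Y_\alpha Y_\alpha^*$. Each change turns $P_0$ into a transverse spin at site $-1$ or $0$.

Either change alone makes the determinant vanish, by parity. The two together therefore multiply it by a $2\times2$ determinant with zero diagonal, whose modulus is $4|q_{\alpha\beta}|^2$. By (3.3),
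$$
|q_{\alpha\beta}|\le\frac{g}{2|D|}.\tag{6.2}
$$

From (1.3) we have
$$
\frac{dA}{dt}=Y\kappa Y^*,\qquad\frac d{dt}\left(e^{-itL}Ae^{itL}\right)=-e^{-itL}X\kappa X^*e^{itL}.
$$
Also $\Psi=(e^{-itL}Ae^{itL})^{-1}vE$, and (3.3) gives $\frac d{dt}\ln|D|^2=\operatorname{tr}(\kappa Y^*A^{-1}Y)=\operatorname{tr}(\kappa E^*v\Psi)$. Differentiating, we find
$$
\frac{d^2}{dt^2}\ln|D|^2=\operatorname{tr}(\kappa q\kappa q^*),\tag{6.3}
$$
$$
\frac{d\Phi}{dt}=-e^{itL}\Psi\kappa q,\qquad\frac{d\Psi}{dt}=e^{-itL}\Phi\kappa q^*.\tag{6.4}
$$

**The string correlation stays large.** Put $\ell(t)=\ln|D(t)|+\Gamma_1t$. This function is unbounded above as $t\to\infty$. Wherever $\ell\ge0$, relations (6.1)–(6.3) give
$$
\|q\|\le Ce^{-\mu t},\qquad|\ell''|\le Ce^{-2\mu t}.\tag{6.5}
$$
Consider a bounded interval $(t_1,t_2)\subset(0,\infty)$ on which $\ell>0$ and at whose ends $\ell=0$. At a maximum point $t_*$ we have $\ell'(t_*)=0$. Therefore
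$$
\ell(t_*)=-\int_{t_1}^{t_*}(s-t_1)\ell''(s)\,ds\le C\int_0^\infty se^{-2\mu s}ds .
$$
This bound does not depend on the interval. If $\ell\le0$ at arbitrarily late times, then $\ell$ would be bounded above, which is false. Hence $\ell>0$ on a half-line $[t_0,\infty)$, and (6.4) and (6.5) hold on all of it.

**The contradiction.** Regard (6.4) as a linear system for $(\Phi,\Psi)$, with coefficients of norm $O(e^{-\mu t})$. Gronwall's inequality, applied in both directions of time, shows that $\|\Phi\|+\|\Psi\|$ stays between two positive constants. Thus $(\Phi,\Psi)$ converges, with error $O(e^{-\mu t})$, to a pair
$$
(\Phi_\infty,\Psi_\infty)\ne(0,0).
$$
All columns of this pair lie in $\mathcal H_0$, since that subspace reduces $A$ and $L$.

Now $q=E^*e^{-itL}v\Phi$ and $q^*=E^*e^{itL}u\Psi$. By (6.5),
$$
E^*e^{-itL}v\Phi_\infty=O(e^{-\mu t}),\qquad E^*e^{itL}u\Psi_\infty=O(e^{-\mu t}).\tag{6.6}
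$$
Each matrix element in (6.6) has the form $f(t)=\int e^{-it\varepsilon}d\omega(\varepsilon)$, with a compactly supported complex measure $\omega$.

It is classical that such a function cannot decay exponentially unless it vanishes. Indeed, the identity
$$
\int\frac{d\omega(\varepsilon)}{\varepsilon-z}=i\int_0^\infty e^{izt}f(t)\,dt
$$
extends from $\operatorname{Im}z>0$ to the connected set $\{\operatorname{Im}z>-\mu\}\setminus\operatorname{supp}\omega$. The left side therefore extends to an entire function vanishing at infinity. Hence $\omega=0$.

So both expressions in (6.6) vanish for all real $t$. The columns of $v\Phi_\infty$ and $u\Psi_\infty$ are then orthogonal to $\mathcal H_0$. They also belong to $\mathcal H_0$, and $u,v$ are invertible. Thus $\Phi_\infty=\Psi_\infty=0$, a contradiction. This proves (ii). ∎

## 7. Particular Chains

**A universal bound.** By (1.5), $\Gamma>0$ exactly when $\Theta\ne0$ on a set of positive measure. Since $\Theta\le1$ and $\Theta$ has compact support,
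$$
\Gamma<\frac1\pi\int_{\mathbb R}\ln\left|\coth\frac\varepsilon{2T}\right|d\varepsilon=\frac{\pi T}2.\tag{7.1}
$$
No choice of couplings and fields makes all transverse correlations relax at the rate $\pi T/2$ or faster. The constant is optimal, since by (7.5) it is approached by the uniform XX0 chain as its coupling tends to infinity.

**The XX0 chain with arbitrary coefficients.** Here $L=\mathsf J\otimes\tau$, where $\tau=\left(\begin{smallmatrix}0&i\\-i&0\end{smallmatrix}\right)$. So $L$ is equivalent to $\mathsf J\oplus(-\mathsf J)$.

Put $J=J_{-1}$. Let $w_-(z)$ and $w_+(z)$ be the Weyl functions of $\mathsf J$ on the half-chains $m\le-1$ and $m\ge0$, that is, the diagonal resolvent elements at the end sites. For the block $\mathsf J$ one has $\kappa=-4J\tau$. The resolvent restricted to the sites $-1,0$ is
$$
G=\begin{pmatrix}1/w_-&-2J\\-2J&1/w_+\end{pmatrix}^{-1}.
$$
The density $\rho$ of this block is real symmetric, so $\rho^{1/2}\tau\rho^{1/2}=(\det\rho)^{1/2}\tau$. The corresponding block of $\Theta$ is therefore the scalar $16J^2\det\operatorname{Im}G$. Using $\operatorname{Im}G=-G\operatorname{Im}(G^{-1})G^*$, this scalar is the usual transmission probability
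$$
\mathcal T(\varepsilon)=\frac{16J^2\operatorname{Im}w_+\operatorname{Im}w_-}{|1-4J^2w_+w_-|^2}=1-\left|\frac{1-4J^2w_+\overline{w_-}}{1-4J^2w_+w_-}\right|^2,
$$
where $w_\pm=w_\pm(\varepsilon+i0)$. The block $-\mathsf J$ gives $\mathcal T(-\varepsilon)$. Hence
$$
\Gamma=-\frac1{2\pi}\int_{\mathbb R}\ln\left[1-\frac{\mathcal T(\varepsilon)}{\cosh^2(\varepsilon/2T)}\right]d\varepsilon.\tag{7.2}
$$

For $J\neq0$ this yields a criterion that does not depend on the temperature. *All transverse correlations decay exponentially if and only if the absolutely continuous spectral densities of the two half-chains are both positive on a set of positive measure.*

**One defect bond.** Let $h_m=h$, $J_{-1}=\lambda$, and $J_m=1$ otherwise. For $\varepsilon=2h-4\cos p$ with $0<p<\pi$ we have $w_\pm=e^{ip}/2$. Outside this band $w_\pm$ are real. Thus (7.2) holds with $\mathcal T=0$ outside the band and
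$$
\mathcal T=\frac{4\lambda^2\sin^2p}{(1-\lambda^2)^2+4\lambda^2\sin^2p}\tag{7.3}
$$
inside it. A single bond with $\lambda^2\ne1$ strictly lowers the asymptotic rate, by the same amount at every fixed distance from the defect. At $\lambda=0$ the rate is zero, in agreement with the power laws found for the semi-infinite chain in [15].

**Ergodic XX0 chains.** Let $(J_m,h_m)$ be a bounded stationary ergodic sequence with $|J_m|$ bounded away from zero. Let $\mathcal Z$ be the set of real energies at which the Lyapunov exponent of $\mathsf J$ vanishes.

The Ishii–Pastur–Kotani theory [22] gives the following, almost surely and for almost every energy. Outside $\mathcal Z$ one has $\operatorname{Im}w_\pm=0$. On $\mathcal Z$ one has $\operatorname{Im}w_\pm>0$ and $4J^2w_+\overline{w_-}=1$. So $\mathcal T$ is the indicator function of $\mathcal Z$, and almost surely
$$
\Gamma=\frac1\pi\int_{\mathcal Z}\ln\left|\coth\frac\varepsilon{2T}\right|d\varepsilon.\tag{7.4}
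$$

Consider the Aubry–André chain $J_m=1$, $h_m=2\lambda\cos(2\pi\alpha m+\theta)$, with $\alpha$ irrational. The Lyapunov exponent is positive off the spectrum and equals $\max(0,\ln|\lambda|)$ on it [23]. In the present normalization the spectrum has measure $8\,|1-|\lambda||$ [24].

Hence, for almost every $\theta$ and every $T>0$, the rate is positive exactly when $|\lambda|<1$. In that range
$$
\Gamma=\frac8\pi(1-|\lambda|)\ln T+O(1),\qquad T\to\infty .
$$

**Periodic XY chains.** By the Bloch decomposition and stationary phase, a wave packet in a nonconstant band escapes to the side given by its group velocity. That velocity is nonzero almost everywhere. So $R_+$ is the sign of the velocity, $R_-=-R_+$, and $\mathcal J^2=4$ on the absolutely continuous subspace. Thus $\Theta(\varepsilon)$ is a projection whose rank is the spectral multiplicity $k(\varepsilon)$ of $L$, and
$$
\Gamma=\frac1{4\pi}\int_{\mathbb R} k(\varepsilon)\ln\left|\coth\frac\varepsilon{2T}\right|d\varepsilon .
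$$
For the uniform chain with any anisotropy and field, the bands are $\pm\varepsilon(p)$ with $\varepsilon(p)=2|h-J^xe^{-ip}-J^ye^{ip}|$. Then
$$
\Gamma=\frac1{2\pi}\int_{-\pi}^{\pi}|\varepsilon'(p)|\,\ln\coth\frac{\varepsilon(p)}{2T}\,dp.\tag{7.5}
$$
For $J^x=J^y=1$ this is the exponent of [4] at fixed distance. For $J^x=h=\frac12$, $J^y=0$ it is the exponent of [6, 8]. These two Riemann–Hilbert results provide independent checks of (1.5).
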